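\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Optimal Stark Modulation for Extending the Response Frequency of a Rydberg Atom-Based Microwave Sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg microwave (MW) sensors are most sensitive at discrete resonances. Xiao and Wang proposed to fill the gaps with a sinusoidal radio-frequency (RF) Stark modulation, which loses almost a factor of three in sensitivity within a 2 GHz range. Here we find the best modulation at every detuning, for given peak and mean RF intensity. We obtain the largest effective MW coupling in closed form and show that a rectangular waveform attains it. Applying this waveform in bursts improves the sensitivity further. With the peak and mean intensity of the original proposal, the worst loss over 2 GHz falls from 2.8 to $\sqrt2$, which is a fourfold saving in measurement time. The loss disappears if the probe is gated as well, at unchanged mean power. For a weak probe, a thin cell and equal Rydberg linewidths, we prove a matching bound that covers every RF waveform, time-dependent coupling laser and local field, and measurement of the transmitted probe. Rectangular waveforms also beat sinusoids at detunings that no static field can reach. In that region we show that a finite RF bandwidth forces an exponential loss, and we find its exact exponent.
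\end{abstract}
\maketitle

\section{INTRODUCTION}

Rydberg atoms convert a microwave (MW) field into an optical signal through electromagnetically induced transparency (EIT) \cite{Sedlacek}. With a local MW field they act as sensitive heterodyne receivers \cite{Jing}, and they are now widely studied for communication and sensing \cite{Review}.

Their best sensitivity, however, is confined to the atomic resonances. The gaps have been covered with off-resonant light shifts \cite{Meyer,Hu}, two-photon transitions \cite{Liu}, and dressing by a further Rydberg level \cite{Simons,Berweger}. Another route is to move the sensing transition itself with a static \cite{Ouyang} or radio-frequency (RF) \cite{Song} electric field. Using quantum frequency mixing \cite{Wang}, Xiao and Wang \cite{XW} showed that a sinusoidal RF field restores a resonant response whose coupling is reduced by a Bessel function. They optimized its amplitude and frequency. From a resonant benchmark of 20 $\mathrm{nV\,cm^{-1}\,Hz^{-1/2}}$, they predicted a worst value of 54 $\mathrm{nV\,cm^{-1}\,Hz^{-1/2}}$ between 100 MHz and 2 GHz.

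Other waveforms can strengthen a sideband. Examples are serrodyne modulation \cite{Cumming,Johnson}, and square-wave \cite{Silveri} and two-tone \cite{Valery} modulation of qubits. Limits on the frequency-integrated information of a sensor are also known \cite{Polloreno}. To our knowledge, none of these works determines the best sensitivity at a given detuning for a given Stark field.

In this paper we solve that problem. Static tuning, rectangular modulation and gated detection are familiar tools. What is new is their optimal combination at every detuning, its sensitivity in closed form, and a proof that no other Stark modulation does better. All results are analytical.

Section \ref{sec2} sets out the model and the resources. Section \ref{sec3} finds the largest effective coupling. Section \ref{sec4} gives the optimal sensitivity and compares it with earlier schemes, and Sec.~\ref{sec5} concludes. The longer proofs are in the appendices.

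\section{THE SCHEME}\label{sec2}

We keep the four-level model of Ref.~\cite{XW}. A probe drives $|1\rangle\leftrightarrow|2\rangle$, a coupling laser drives $|2\rangle\leftrightarrow|3\rangle$, and the MW field drives the Rydberg transition $|3\rangle\leftrightarrow|4\rangle$. The signal has detuning $\Delta=\omega_{34}-\omega_M$.

A control field $e(t)$ shifts each Rydberg level by $-\alpha_je^2(t)/2$, where $\alpha_j$ is its polarizability. The detuning becomes $\Delta-s(t)$, with
\begin{equation}
s(t)=\frac{\alpha_3-\alpha_4}{2\hbar}\,e^2(t).
\end{equation}
We take $s\ge0$; in the other case one reverses the signs of $s$ and $\Delta$. The waveform is arbitrary, apart from limits on its peak and mean intensity:
\begin{equation}
0\le s(t)\le S,\qquad \langle s\rangle\le a. \label{budget}
\end{equation}
Brackets denote long-time averages, taken as upper limits when necessary. The strongest drive in Ref.~\cite{XW} is $s=a(1+\cos\omega t)$ with $a/2\pi=1$ GHz, so that $S/2\pi=2$ GHz. We call $0<\Delta\le S$ the \emph{inner range}. The \emph{outer range} consists of $\Delta>S$ and $\Delta<0$, where no allowed static field reaches resonance.

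In the interaction picture of the Stark shifts, the MW coupling carries the phase
\begin{equation}
\theta(t)=\Delta t-\int_0^ts(t')\,dt'.
\end{equation}
Write the probe Rabi frequency as $\Omega_0f(t)$, and put $\psi=(\psi_2,\psi_3,\psi_4)^T=(2/i\Omega_0)(\rho_{21},\rho_{31},\rho_{41})^T$. To first order in the probe, the master equation of Ref.~\cite{XW} becomes
\begin{align}
\dot\psi&=-(ih+\Gamma)\psi+f|2\rangle,\qquad\psi(0)=0,\label{eom}\\
h&=-\tfrac12\left[\Omega_c|2\rangle\langle3|+\Omega_Me^{i\theta}|3\rangle\langle4|+\mathrm{h.c.}\right].
\end{align}
Here $\Omega_M=\Omega_L+\Omega_s$ is the sum of the local field and the real signal amplitude. The damping is $\Gamma=\mathrm{diag}(g_2,g,g)$, with $g_2=\gamma_2/2$ and $g=\gamma/2$. As in Ref.~\cite{XW}, the two Rydberg levels share a decay rate $\gamma\ll\gamma_2$.

The complex controls $f(t)$, $\Omega_c(t)$ and $\Omega_L(t)$ may depend on time in any way. Their phases absorb the laser detunings, the Stark shift of $|3\rangle$ and the heterodyne offset. We require only
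\begin{equation}
\langle|f|^2\rangle\le1,\quad |f|^2\le P,\quad
|\Omega_L|^2+\tfrac12|\Omega_c|^2\le W^2. \label{controls}
\end{equation}
Thus $P\ge1$ limits the ratio of peak probe power to the mean-power budget. For $P=1$ the probe never exceeds the level used on resonance. This is the case to compare with Ref.~\cite{XW}.

Behind a thin cell the probe is in a coherent state, and the atomic part of its amplitude is proportional to $\psi_2$. Its quantum Fisher information about a weak signal therefore grows at a rate proportional to
\begin{equation}
R^2=\langle|\phi_2|^2\rangle,\qquad
\phi=\left.\partial\psi/\partial\Omega_s\right|_{\Omega_s=0}.
\end{equation}
Optical homodyne detection attains this information, and the smallest detectable field is proportional to $1/R$. In the explicit schemes below, the local field is in phase with the signal. A slow heterodyne beat multiplies their response by the same cosine on and off resonance.

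On resonance, with $f=1$ and constant real controls,
\begin{equation}
\psi_2=\left[g_2+\frac{\Omega_c^2/4}{g+\Omega_M^2/4g}\right]^{-1}.\label{steady}
\end{equation}
The slope is largest at $\Omega_L=2g$ and $\Omega_c^2=8gg_2$, where it equals
\begin{equation}
R_0=1/(8gg_2).
\end{equation}
This is our benchmark. Appendix \ref{apB} shows that no time-dependent control exceeds it by more than the factor $(1-\gamma/\gamma_2)^{-1}$.

Our scheme has two time scales. A fast rectangular modulation brings the signal into resonance. A slow gate applies this modulation in bursts much longer than $1/\gamma$, and the probe is recorded only during the bursts.

\section{THE EFFECTIVE COUPLING}\label{sec3}

A fast periodic modulation multiplies the MW coupling by
\begin{equation}
\eta=|\langle e^{i\theta}\rangle|
\end{equation}
(Appendix \ref{apC}). Let $b=\langle s\rangle$ be the mean shift of the waveform. A sinusoid gives $\eta=|J_k(b/\omega)|$ when $\Delta=b+k\omega$ \cite{XW}.

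We now show that every waveform with $0\le s\le S$ satisfies $\eta\le\eta_*(b)$, where
\begin{equation}
\eta_*(b)=
\begin{cases}
\min(1,\,b/\Delta), & \text{inner range},\\[4pt]
\dfrac{b}{|\Delta|}\,\dfrac{\sin\xi}{\xi}, & \text{outer range},
\end{cases}\label{eta}
\end{equation}
and
\begin{equation}
\xi=\frac{pb}{\Delta-b},\qquad p=\frac{\pi(\Delta-S)}{S}.\label{xi}
\end{equation}
In the outer range, $\xi$ increases from $0$ to $\pi$ as $b$ goes from $0$ to $S$.

The derivative of a bounded function has zero average. Applying this to $e^{i\theta}$ gives
\begin{equation}
\Delta\langle e^{i\theta}\rangle=\langle se^{i\theta}\rangle.\label{identity}
\end{equation}
Together with $\eta\le1$, this proves the first line of Eq.~(\ref{eta}).

For the second line, take $b>0$ and shift $\theta$ by a constant so that $|\Delta|\eta=\langle s\cos\theta\rangle$. In the outer range,
\begin{equation}
\frac{S\dot\theta}{\Delta-S}-s=\frac{\Delta(S-s)}{\Delta-S}\ge0.
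\end{equation}
With $u(\theta)=\max(\cos\theta-\cos\xi,0)$, it follows that at every instant
\begin{equation}
s\cos\theta\le s\cos\xi+\frac{S}{\Delta-S}\,\dot\theta\,u(\theta).\label{pointwise}
\end{equation}
The mean of $u$ over the circle is $u_0=(\sin\xi-\xi\cos\xi)/\pi$. Hence $u=u_0+G'$ with $G$ periodic, and $\langle\dot\theta u\rangle=(\Delta-b)u_0$. By Eq.~(\ref{xi}), $S(\Delta-b)/(\Delta-S)=\pi b/\xi$. The average of Eq.~(\ref{pointwise}) is therefore
\begin{equation}
|\Delta|\eta\le b\cos\xi+\frac b\xi(\sin\xi-\xi\cos\xi)=b\,\frac{\sin\xi}{\xi},
\end{equation}
as claimed.

Rectangular waveforms attain the bound. In the inner range with $b<\Delta$, hold $s=\Delta$ for a fraction $b/\Delta$ of the period and set $s=0$ for the remaining time, chosen as $2\pi/\Delta$. The phase stands still during the first interval and makes one uniform turn during the second, so $\eta=b/\Delta$. For $b=\Delta$ the field is static and $\eta=1$.

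In the outer range, alternate between $s=S$ and $s=0$ for the times
\begin{equation}
t_S=\frac{2\xi}{|\Delta-S|},\qquad t_0=\frac{2(\pi-\xi)}{|\Delta|}.\label{pulse}
\end{equation}
The phase makes one turn per period, and the mean shift is $\Delta\xi/(\xi+p)=b$. While the field is on, the phase sweeps uniformly through an arc $2\xi$. Thus $|\langle se^{i\theta}\rangle|=b\sin\xi/\xi$, and Eq.~(\ref{identity}) gives $\eta=\eta_*(b)$.

The outer-range waveform needs fast switching, and this need cannot be avoided. Suppose that $s$ is periodic and contains no frequency above $\omega_m$. Define
\begin{equation}
x=\frac{S}{|2\Delta-S|}<1,\qquad\nu=\frac{|\Delta-S/2|}{\omega_m}.
\end{equation}
Appendix \ref{apD} proves that
\begin{equation}
\eta\le\exp\left\{-\nu\left[\operatorname{arccosh}(1/x)-\sqrt{1-x^2}\right]\right\}.\label{kapteyn}
\end{equation}
This extends Kapteyn's inequality for Bessel functions \cite{Watson} to all band-limited waveforms.

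The exponent is exact. For integer $\nu$, the sinusoid $s=S(1+\cos\omega_mt)/2$ gives $\eta=J_\nu(\nu x)$. By Debye's expansion \cite{Watson}, this has the same exponent as $\nu\to\infty$ at fixed $x$. The unlimited range noted in Ref.~\cite{XW} thus comes with an exponential loss that no pulse shaping at the same bandwidth removes.

\section{SENSITIVITY AND EXTENDED FREQUENCY RANGE}\label{sec4}

Information is quadratic in the coupling but linear in the measuring time. It can therefore pay to concentrate the RF energy into bursts. A waveform with mean shift $b$ may run for a fraction $\min(1,a/b)$ of the time, which leads us to define
\begin{equation}
\Phi(a)=\max_{0<b\le S}\ \min(1,a/b)\,\eta_*^2(b).\label{Phi}
\end{equation}
In the inner range the maximum is at $b=\Delta$, and
\begin{equation}
\Phi(a)=\min(1,\,a/\Delta).\label{inner}
\end{equation}
In the outer range, Appendix \ref{apA} gives
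\begin{equation}
\Phi(a)=
\begin{cases}
(a/b_0)\,\eta_*^2(b_0), & a\le b_0,\\
\eta_*^2(a), & b_0\le a\le b_1,\\
\eta_*^2(b_1), & a\ge b_1.
\end{cases}\label{outer}
\end{equation}
Here $b_j=\Delta\xi_j/(\xi_j+p)$, and $\xi_0,\xi_1\in(0,\pi)$ solve
\begin{equation}
2\cot\xi_0=\frac1{\xi_0}+\frac1{\xi_0+p},\qquad\tan\xi_1=\xi_1+p.\label{roots}
\end{equation}

Our main result is that the optimal response, relative to resonance, is
\begin{equation}
R_{\rm opt}/R_0=\sqrt{\Phi(Pa)},\label{main}
\end{equation}
in the following precise sense.

\emph{Attainment.} Let $b$ be the maximizer in Eq.~(\ref{Phi}) with $a$ replaced by $Pa$. Run the corresponding waveform of Sec.~\ref{sec3} in bursts with duty factor $D=\min(1/P,a/b)$. During a burst set $|f|^2=P$, $\Omega_L=2g/\eta_*(b)$ and $\Omega_c^2=8gg_2$. A constant $\Omega_c$ means that the coupling laser follows the Stark shift of $|3\rangle$; in the inner range this is only a frequency offset. Between bursts, turn off the RF field and the probe.

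The limits on $s$ and $f$ are then met. During a burst the atoms see the resonant Hamiltonian with signal $\eta_*\Omega_s$, so
\begin{equation}
R^2\to DP\,\eta_*^2(b)R_0^2=\Phi(Pa)R_0^2.
\end{equation}
The limit is that of long bursts and, in the outer range, of modulation fast compared with the atomic rates. The errors are estimated in Appendix \ref{apC}.

\emph{Upper bound.} Every control obeying Eqs.~(\ref{budget}) and (\ref{controls}) satisfies, for every $\kappa>0$,
\begin{equation}
\frac{R}{R_0}\le\frac{\sqrt{1+W^2/\kappa^2}}{1-\gamma/\gamma_2}
\left[\sqrt{\Phi(Pa)}+\frac\kappa\Lambda\right].\label{bound}
\end{equation}
In the inner range $\Lambda=\Delta$, and in the outer range $\Lambda=|\Delta|/(1+2S/|\Delta-S|)$.

The proof is in Appendix \ref{apB}. It assumes no periodicity and holds to all orders in the local field. It therefore includes the second-order shift emphasized in Ref.~\cite{XW}. With $\kappa=(W^2\Lambda)^{1/3}$, the bound exceeds Eq.~(\ref{main}) only by terms of order $(W/\Lambda)^{2/3}$ and $\gamma/\gamma_2$.

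The gap is small in practice. Take $\Delta/2\pi=2$ GHz, $P=1$, and the rates $\gamma/2\pi=3$ kHz and $\gamma_2/2\pi=5$ MHz of Ref.~\cite{XW}. The bursts reach $R/R_0=0.707$ and need $W/2\pi=0.12$ MHz. For $W/2\pi=1$ MHz, Eq.~(\ref{bound}) with $\kappa/2\pi=11$ MHz gives $R/R_0<0.717$. Even for the much stronger fields of that work, $W/2\pi=41$ MHz, it gives about $0.81$.

\begin{table}
\caption{\label{tab}Response $R/R_0$ from the closed formulas, for $a/2\pi=1$ GHz and $S/2\pi=2$ GHz. Column A is the sinusoid of Ref.~\cite{XW} with $\omega/2\pi\le500$ MHz. Column B is the best continuously applied static field or sinusoid of any frequency. Column C is the best ungated waveform, $\max_{b\le a}\eta_*(b)$. The last two columns give Eq.~(\ref{main}). Outer-range entries other than A need more bandwidth than A.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Delta/2\pi$ (GHz) & A & B & C & $P=1$ & $P=2$\\ \hline
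$-0.5$ & 0.13 & 0.32 & 0.47 & 0.47 & 0.47\\
1.0 & 0.58 & 1 & 1 & 1 & 1\\
1.5 & 0.58 & 0.58 & 0.67 & 0.82 & 1\\
2.0 & 0.35 & 0.44 & 0.50 & 0.71 & 1\\
2.5 & 0.13 & 0.32 & 0.38 & 0.40 & 0.47\\
3.0 & 0.03 & 0.24 & 0.30 & 0.30 & 0.34\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} compares the schemes. At 2 GHz, the limits of Ref.~\cite{XW} force $k\ge2$ and $b/\omega\le k$. The function $J_k$ increases on $[0,k]$, and $J_k(k)$ decreases with $k$ \cite{Watson}. The best sinusoid therefore gives $J_2(2)=0.353$. With the benchmark of 20 $\mathrm{nV\,cm^{-1}\,Hz^{-1/2}}$ this corresponds to 57 in the same units, close to the quoted 54.

By Eq.~(\ref{inner}), our response is at least $1/\sqrt2$ over the whole range from 100 MHz to 2 GHz. The worst sensitivity becomes 28 $\mathrm{nV\,cm^{-1}\,Hz^{-1/2}}$. With $P=2$ the resonant value of 20 is kept throughout, at the same mean probe power, provided the doubled probe is still weak.

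In the inner range the optimum is gated static tuning. Continuous static tuning \cite{Ouyang} exhausts the mean-intensity budget at $\Delta=a$. Beyond that point the best ungated response is $a/\Delta$, whereas bursts give $\sqrt{a/\Delta}$. If only the peak field is limited, then $a=S$ and static tuning is already optimal in this range. The gain then lies in the outer range alone.

For $P=1$, attainment does not depend on the details of Eq.~(\ref{eom}), because a burst reproduces the resonant Hamiltonian. It applies to any receiver with white readout noise, including one with Doppler broadening or a strong probe. The signal must last for many bursts.

The inner-range scheme needs no extra RF bandwidth. Convolve $e(t)$ with a nonnegative, rapidly decaying, band-limited kernel of unit area. This raises neither the peak nor the mean of $e^2$, and it affects only the edges of long bursts.

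Vapor cells often screen slow fields, so we also give a version whose polarity reverses rapidly. Let $E$ be the field for which $s=\Delta$. Hold the field at $\pm E$, and connect the plateaus by half cycles of $\pm E\cos(\omega t/2)$, with $\omega=\Delta/2k$ and $k$ a positive integer.

During a reversal the phase advances by $k(\omega t-\sin\omega t)$, which totals $2\pi k$. All plateaus therefore add in phase, and each reversal contributes the average $J_k(k)$. If the reversals fill a fraction $r$ of the burst, then
\begin{equation}
\eta=1-r[1-J_k(k)],\qquad b=\Delta(1-r/2).
\end{equation}
At 2 GHz with $k=2$, this is the sinusoid of Ref.~\cite{XW} paused at each crest, with the same peak field and slew rate. For $r=0.2$ the polarity reverses at 100 MHz. The response is $\eta\sqrt{a/b}=0.65$, or 31 $\mathrm{nV\,cm^{-1}\,Hz^{-1/2}}$.

Like those of Ref.~\cite{XW}, these figures assume a uniform control field. Measured sensitivities degrade at large Stark shifts \cite{Song}, so we check the advantage in a simple model of nonuniformity. Let the relative RF intensity have a Lorentzian spread of half width $\epsilon\ll1$. Neglect the shift of $|3\rangle$ and the variation of $\eta$.

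Averaging over the resulting detuning of $|4\rangle$ replaces its damping $g$ by $g+\epsilon b$ in Eq.~(\ref{steady}). Reoptimizing $\Omega_c$ and $\Omega_L$ gives, for $P=1$ and $a\le\Delta\le S$,
\begin{equation}
\frac{R^2}{R_0^2}=\frac{D\eta^2}{1+\epsilon b/g}\le\frac{a/\Delta}{1+\epsilon\Delta/g}.
\end{equation}
We used $Db\le a$ and Eq.~(\ref{eta}), and equality holds at $b=\Delta$. Gated static tuning thus remains the best burst scheme in this model. At 2 GHz its gain over the sinusoid is $2.0\,[(g+\epsilon a)/(g+2\epsilon a)]^{1/2}$, which exceeds 1.4 for every $\epsilon$.

\section{CONCLUSION}\label{sec5}

We have determined how much sensitivity a Stark-modulated Rydberg sensor must lose at each detuning. The Bessel factor of the sinusoidal mixer is replaced by $\sqrt{\Phi(Pa)}$, which bursts of a rectangular waveform attain. With the peak and mean intensity of Ref.~\cite{XW}, this halves the worst detectable field over 2 GHz. Gating the probe removes the remaining loss in that range.

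The upper bound concerns a thin cell, a weak probe and equal Rydberg linewidths. It treats the Stark shift as instantaneous, so the switching must be slow compared with the Rydberg transition frequencies. Schemes that dress a further level \cite{Simons,Berweger} use a different resource and are not limited by it. Extending the bound to unequal linewidths and thick media, and testing the gated flat-top waveform in a cell, are natural next steps.

\appendix

\section{THE CONCAVE ENVELOPE}\label{apA}

We show that $\Phi$ is the least concave nondecreasing function above $\eta_*^2$. In the inner range this is immediate from Eqs.~(\ref{eta}) and (\ref{inner}).

In the outer range, $p>0$ or $p<-\pi$, and
\begin{equation}
\eta_*=\frac{\sin\xi}{|\xi+p|}=\frac{|\Delta-b|}{|p\Delta|}\sin\xi<1.
\end{equation}
Let primes denote derivatives with respect to $b$. Since $(\Delta-b)\xi''=2\xi'$, we have $\eta_*''=-\xi'^2\eta_*$. Hence
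\begin{equation}
(\eta_*^2)''=2\xi'^2\eta_*^2(\ell^2-1),\qquad
\ell=\cot\xi-\frac1{\xi+p},
\end{equation}
where $\ell=d\ln\eta_*/d\xi$.

Because $\eta_*<1$, the derivative $d\ell/d\xi=(\xi+p)^{-2}-\sin^{-2}\xi$ is negative. So $\ell$ decreases from $+\infty$ to $-\infty$. It follows that $\eta_*^2$ has a single maximum $b_1$, at $\ell=0$. On $[0,b_1]$ it starts from zero and is first convex and then concave.

Its envelope therefore follows the tangent from the origin up to the point $b_0$ that maximizes $\eta_*^2/b$. It then follows the graph up to $b_1$, and is constant afterwards. Differentiating $\eta_*^2/b=\sin^2\xi/[\Delta\xi(\xi+p)]$ gives the first of Eqs.~(\ref{roots}), and $\ell=0$ gives the second.

Each point of this envelope is a value of the expression maximized in Eq.~(\ref{Phi}). By concavity and monotonicity, no value of that expression lies above the envelope. This proves Eq.~(\ref{outer}).

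\section{THE UPPER BOUND}\label{apB}

\emph{Filtering the phase.} Set $s=0$ for $t<0$ and define
\begin{equation}
\overline F(t)=\int_{-\infty}^t\kappa e^{-\kappa(t-t')}F(t')\,dt'.
\end{equation}
Put $\zeta=\overline{e^{i\theta}}$ and $b(t)=\overline s$. Then $|\zeta|\le1$, $0\le b\le S$ and $\langle b\rangle\le a$. For bounded $F$, integration by parts gives $\overline{dF/dt}=\kappa(F-\overline F)$. With $F=e^{i\theta}$ this becomes
\begin{equation}
(\kappa+i\Delta)\zeta=i\,\overline{se^{i\theta}}+\kappa e^{i\theta},
\end{equation}
so $|\Delta||\zeta|\le|\overline{se^{i\theta}}|+\kappa$. In the inner range we use $|\overline{se^{i\theta}}|\le b$.

In the outer range, fix $t$ and take $\xi$ from Eq.~(\ref{xi}) with $b=b(t)$. Shift $\theta$ so that $\overline{se^{i\theta}}$ is real and nonnegative at that time, and filter Eq.~(\ref{pointwise}). The calculation of Sec.~\ref{sec3} acquires one extra term, $[S/(\Delta-S)]\,\overline{dG/dt}$, and
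\begin{equation}
\left|\overline{dG/dt}\right|\le\kappa(\max G-\min G)\le2\kappa.
\end{equation}
To see the last step, note that $\cos\xi+u_0$ is the circle mean of $\max(\cos\theta,\cos\xi)$, and so is nonnegative. Thus $G'=u-u_0\le\max(\cos\theta,0)$, whose integral over a period is 2.

In both ranges we conclude that
\begin{equation}
|\zeta(t)|\le\eta_*(b(t))+\kappa/\Lambda.\label{zeta}
\end{equation}

\emph{Bounding the excitation.} Write $g'=g_2-g>0$. Equation (\ref{eom}) gives
\begin{align}
\frac{d}{dt}\|\psi\|^2&=2\,\mathrm{Re}(f^*\psi_2)-2g'|\psi_2|^2-2g\|\psi\|^2\nonumber\\
&\le\frac{|f|^2}{2g'}-2g\|\psi\|^2.
\end{align}
Let $\dot n=2g(|f|^2-n)$ with $n(0)=0$. Then
\begin{equation}
\|\psi\|^2\le\frac{n}{4gg'},\qquad0\le n\le P,\qquad\langle n\rangle\le1.\label{psi}
\end{equation}

\emph{Removing the fast part of the signal.} Define $V=e^{i\theta}|3\rangle\langle4|+\mathrm{h.c.}$ and $X=\zeta|3\rangle\langle4|+\mathrm{h.c.}$ They satisfy $V=X+\dot X/\kappa$, $X|2\rangle=0$ and $[\Gamma,X]=0$. Differentiating Eq.~(\ref{eom}) with respect to $\Omega_s$ gives
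\begin{equation}
\dot\phi=-(ih+\Gamma)\phi+\tfrac i2V\psi.\label{phi}
\end{equation}
The vector $\chi=\phi-iX\psi/2\kappa$ has $\chi_2=\phi_2$ and $\chi(0)=0$. It obeys, exactly,
\begin{equation}
\dot\chi=-(ih+\Gamma)\chi+\tfrac i2Y\psi,\qquad Y=X-\frac i\kappa[h,X].
\end{equation}
In the basis $|2\rangle,|3\rangle,|4\rangle$,
\begin{equation}
Y=\begin{pmatrix}0&0&y\\0&m&\zeta\\y^*&\zeta^*&-m\end{pmatrix},
\end{equation}
where $|y|=|\Omega_c\zeta|/2\kappa$ and $m$ is real with $|m|\le|\Omega_L\zeta|/\kappa$.

A nonzero eigenvalue $\lambda$ satisfies $\lambda^2=|\zeta|^2+m^2+|y|^2(1-m/\lambda)$. The eigenvalue of largest modulus has $|\lambda|\ge|m|$, so
\begin{equation}
\|Y\|^2\le|\zeta|^2+m^2+2|y|^2\le|\zeta|^2\left(1+\frac{W^2}{\kappa^2}\right).\label{Y}
\end{equation}

\emph{Bounding the response.} Completing the square,
\begin{align}
\frac12\frac{d}{dt}\|\chi\|^2&\le-g'|\phi_2|^2-g\|\chi\|^2+\tfrac12\|Y\psi\|\,\|\chi\|\nonumber\\
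&\le-g'|\phi_2|^2+\frac{\|Y\psi\|^2}{16g}.
\end{align}
We integrate and use Eqs.~(\ref{psi}) and (\ref{Y}) to obtain
\begin{equation}
R\le\frac{\sqrt{1+W^2/\kappa^2}}{8gg'}\,\langle n|\zeta|^2\rangle^{1/2}.\label{R}
\end{equation}
Here $1/(8gg')=R_0/(1-\gamma/\gamma_2)$. Using $|\zeta|\le1$ and letting $\kappa\to\infty$ proves the statement about the benchmark in Sec.~\ref{sec2}.

Finally, $\Phi$ is concave, nondecreasing and nonnegative. It therefore has a supporting line $\mu_0+\mu_1b$ at $b=Pa$, with $\mu_0,\mu_1\ge0$. Hence
\begin{equation}
\langle n\,\eta_*^2(b)\rangle\le\mu_0\langle n\rangle+\mu_1P\langle b\rangle\le\Phi(Pa).
\end{equation}
Equation (\ref{zeta}) and the triangle inequality now give $\langle n|\zeta|^2\rangle^{1/2}\le\sqrt{\Phi(Pa)}+\kappa/\Lambda$. Substitution in Eq.~(\ref{R}) proves Eq.~(\ref{bound}).

\section{THE AVERAGED MODEL}\label{apC}

Let $e^{i\theta}$ have period $\tau$, and let $\Omega_c$ and $\Omega_M$ be real constants. Choose the phase of $|4\rangle$ so that $e^{i\theta}=\eta+\dot q$, with $q$ periodic and $|q|\le\tau$. Let $h_0$ be $h$ with $e^{i\theta}$ replaced by $\eta$, and put $Q=\frac i2\Omega_M(q|3\rangle\langle4|+\mathrm{h.c.})$.

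The vector $\tilde\psi=(1-Q)\psi$ has $\tilde\psi_2=\psi_2$ and satisfies
\begin{align}
\dot{\tilde\psi}={}&-(ih_0+\Gamma)\tilde\psi+f|2\rangle\nonumber\\
&+\left[Q(ih+\Gamma)-(ih_0+\Gamma)Q\right]\psi.
\end{align}
Every propagator here has norm at most $e^{-gt}$, so $\psi$ and $\phi$ are uniformly bounded by Eqs.~(\ref{eom}) and (\ref{phi}). At fixed atomic rates and Rabi frequencies, the last term and its derivative with respect to $\Omega_s$ are therefore $O(\tau)$.

By the same contraction, $\phi_2$ differs from its value under $h_0$ by $O(\tau)$, uniformly in time. For the static waveform there is no such error.

Under $h_0$, the transients of $\phi$ decay at least as fast as $(1+gt)e^{-gt}$. In a burst of length $T_b$ they change $R^2$ by a relative amount $O(1/gT_b)$. No phase coherence between bursts is required.

\section{FINITE RF BANDWIDTH}\label{apD}

We use an inequality of Duffin and Schaeffer \cite{DS}. Suppose an entire function $F$ of exponential type at most $\omega_m$ is real and bounded by $M$ on the real axis. Then $|F(t+iv)|\le M\cosh\omega_mv$ for real $t$ and $v$. We apply this to the trigonometric polynomial $F=s-S/2$, with $M=S/2$.

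For $\Delta>S$ and $v>0$ it gives
\begin{align}
\mathrm{Im}\,\theta(t+iv)&=\int_0^v\mathrm{Re}\left[\Delta-s(t+iv')\right]dv'\nonumber\\
&\ge\nu\,(\omega_mv-x\sinh\omega_mv).
\end{align}
If $\eta\ne0$, the entire function $e^{i\theta}$ is periodic. By Cauchy's theorem its mean is unchanged when the integration path is shifted by $iv$. Choosing $\cosh\omega_mv=1/x$ yields Eq.~(\ref{kapteyn}). For $\Delta<0$ the path is shifted by $-iv$ instead.

\end{document}
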